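\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\normalfont(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfK}{\mathsf K}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\wh}{\widehat}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\jo}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

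\begin{document}

\title[HAM in all dimensions]{Hyperbolic Anderson model in all dimensions:
solvability and exact asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Skorokhod hyperbolic Anderson model on $\R^d$ with
time-independent Gaussian noise of spectral density
$(2\pi)^{-d}|\xi|^{\al-d}$. Wang, Xia and Zheng treated $d=1$ and proposed an
extension of their theorems to all $d$. We prove their conjectured solvability
range: for $d\ge2$ there is a global solution if and only if $\al<3$. In this
whole range we find the exact asymptotics of $\log\|u(t,x)\|_p$. The constant is
given by a variational problem over \emph{complex} potentials. It equals the
expected ground-state constant if $p$ is large or $\al$ is below a threshold
exceeding $2$. For $8/3<\al<3$ and large $d$ it is strictly larger at $p=2$, so
the one-dimensional formula does not extend. We also prove a conjecture of Balan,
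Chen and Chen on the critical time of three-dimensional white noise, and find the
optimal solvability condition for noise that is fractional in time.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about the hyperbolic Anderson model (HAM)
\begin{equation}\label{ham}
\partial_t^2u=\Delta u+u\diamond\dot W(x)\quad\text{on }(0,\infty)\times\R^d,
\qquad u(0,\cdot)=1,\quad \partial_tu(0,\cdot)=0 .
\end{equation}
The product $\diamond$ is the Wick product, and the centered Gaussian noise has
covariance
\[
\E[W(\phi)W(\psi)]=\langle\phi,\psi\rangle_\cH=\int_{\R^d}\wh\phi\,\overline{\wh\psi}\,d\mu,
\qquad \mu(d\xi)=(2\pi)^{-d}|\xi|^{\al-d}\,d\xi,\quad \al>0,
\]
where $\wh\phi(\xi)=\int e^{ix\cdot\xi}\phi(x)\,dx$. The noise is of Riesz type
for $\al<d$, white for $\al=d$, and rough for $\al>d$. Its Hurst parameter $H$ is
defined by $\al=2d-2H$. The wave kernel $G_t$ is given by
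$\wh G_t(\xi)=\sin(t|\xi|)/|\xi|$.

Most of what is known about \eqref{ham} beyond Dalang's condition $\al<2$ relies
on positivity. When $d\le3$ and $\al\le d$, both $G_t$ and the covariance are
nonnegative. In that case Balan, Chen and Chen \cite{BCC22} proved global
solvability and exact moment asymptotics for $\al<3$, and found that the solution
has a finite lifetime for $\al=d=3$. Chen and Eisenberg \cite{CE21} extended this
to fractional equations with nonnegative kernels, and listed the wave equation in
$d\ge4$ as unknown.

For rough noise in $d=1$, Balan and Yuan \cite{BY24} covered $\al<3/2$. Wang, Xia
and Zheng \cite{WXZ26} then showed that $\al<5/2$ is necessary and sufficient, and
obtained the exact asymptotics in this range. They remarked that their arguments
adapt to $\al\le2$ in any dimension. They also suggested that their main results
may hold for every $d$, with optimal range
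$H>\frac{2d-3}2\vee\frac{3d-4}4$, that is,
\begin{equation}\label{range}
\al<3\wedge(2+d/2).
\end{equation}
For $d\ge2$ this reads $\al<3$. The open cases are thus the rough planar noises
with $2<\al<3$, and the noises with $2<\al<3$ in $d\ge4$, where $G_t$ is not
positive.

For time-dependent noise, Balan, Chen and Wang \cite{BCW26} recently found the
exact asymptotics in $d=1$ with a Riesz covariance in space and time; see
\cite{Che26} for the Stratonovich equation. How much spatial roughness is allowed
by temporal correlation is singled out as a central question in \cite{WXZ26}.

\subsection{Main results}

Solutions are understood as in Definition~\ref{def_sol}, and $u^{[N]}$ is the
$N$th partial sum of the chaos series \eqref{chaos}. As in \cite{BCC22,WXZ26}, put
\[
\sfG=\sup\big\{\|g^2\|_\cH-\|\nabla g\|_{L^2}^2\colon g\in W^{1,2}(\R^d)
\text{ real},\ \|g\|_{L^2}=1\big\}.
\]

\begin{theorem}\label{thm_ham}
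Let $d\ge2$.
\begin{enumerate}
\item If $\al<3$, then \eqref{ham} has a unique global solution, and
$u(t,x)\in L^p(\Omega)$ for all $p<\infty$.
\item If $\al>3$, or if $\al=3$ and $d=2$, there is no solution on any time
interval $[0,T)$.
\item If $\al=3$ and $d\ge3$, there is a unique solution on some interval
$[0,T)$. For $p\ge2$ put $T_p=\big(2(p-1)\sqrt\sfG\big)^{-1}$. Then
$\|u^{[N]}(t,x)\|_p\to\infty$ as $N\to\infty$ for every $t>T_p$, and no solution
exists beyond $T_2$.
\end{enumerate}
\end{theorem}

Together with \cite{WXZ26}, this proves \eqref{range}. For $\al=d=3$ the time
$T_p$ is that of \cite[Theorem~1.7]{BCC22}, where the solution is shown to lie in
$L^p(\Omega)$ for $t<T_p$. Part (iii) proves the conjecture in
\cite[Remark~1.10]{BCC22} that $T_p$ is sharp for every $p\ge2$.

For a complex potential $V=V_1+iV_2$, with $V_1,V_2$ real, set
\[
\|V\|_*^2=(2\pi)^{-d}\int_{\R^d}|\wh V(\xi)|^2|\xi|^{d-\al}\,d\xi,\qquad
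J_p(V)=\frac12\|V_1\|_*^2+\frac{p-1}2\|V_2\|_*^2 .
\]
Let $\sigma(V)$ be the supremum of $\Re z$ over those $z$ with $\Re z>0$ for which
$z^2$ is an eigenvalue of $\Delta+V$ on $L^2(\R^d)$, and let $\sigma(V)=0$ if
there are none. For $\al<3$, define
\begin{equation}\label{Kp}
\sfK(p)=\sup_{V\in C_c^\infty(\R^d;\C)}\{\sigma(V)-J_p(V)\},\qquad
t_{p,\al}=(p-1)^{\frac1{3-\al}}\,t^{\frac{4-\al}{3-\al}} .
\end{equation}

\begin{theorem}\label{thm_mom}
Let $d\ge2$ and $0<\al<3$. Then $0<\sfK(p)<\infty$ and, uniformly in $p\ge2$,
$t>0$ and $x\in\R^d$,
\[
\frac{\log\|u(t,x)\|_p}{t_{p,\al}}-\sfK(p)\longrightarrow0
\qquad\text{as }t_{p,\al}\to\infty .
\]
\end{theorem}

If \eqref{Kp} is restricted to real potentials, its value is the constant of
\cite{BCC22,WXZ26},
\[
\sfK_\infty=\frac{3-\al}2\bigg(\frac{2\sqrt\sfG}{4-\al}\bigg)^{\frac{4-\al}{3-\al}} .
\]

\begin{theorem}\label{thm_const}
Let $d\ge2$ and $0<\al<3$. The function $\sfK$ is continuous and nonincreasing on
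$[2,\infty)$, and the following hold.
\begin{enumerate}
\item There is $p_0=p_0(d,\al)$ such that $\sfK(p)=\sfK_\infty$ for $p\ge p_0$.
\item There is $\al_d>2$ such that $\sfK\equiv\sfK_\infty$ when $\al<\al_d$.
\item If $8/3<\al<3$ and $d$ is sufficiently large, depending on $\al$, then
$\sfK(2)>\sfK_\infty$.
\end{enumerate}
\end{theorem}

By (i), the limit as $p\to\infty$ in \cite[Corollary~1.3]{WXZ26} holds in every
dimension. By (ii), their whole theorem holds for a range of rough planar noises.
By (iii), it fails in high dimensions: the large-time constant depends on $p$, and
$t_{p,\al}^{-1}\log\|u(t,x)\|_p$ has no joint limit. For $d=3$ one can take
$\al_3=3$, by Theorem~\ref{thm_mom} and \cite[Theorem~1.6]{BCC22}.

Our last result concerns time-dependent noise. Here, as in \cite{BS17},
solvability means convergence of the chaos expansion.

\begin{theorem}\label{thm_time}
Let $d\ge1$, $\al>0$ and $\beta=2-2H_0\in(0,1)$. Replace $\dot W(x)$ in
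\eqref{ham} by a space--time noise with spectral measure
$|\tau|^{\beta-1}d\tau\,\mu(d\xi)$. If
\begin{equation}\label{range2}
\al+\beta<3\wedge(2+d/2),
\end{equation}
the chaos expansion converges in $L^p(\Omega)$ for all $t>0$ and $p<\infty$.
Otherwise one of its first two terms has infinite variance for every $t>0$.
\end{theorem}

For $\al\le d\le3$ this is due to Chen, Deya, Song and Tindel \cite{CDST25}. In
$d=1$, condition \eqref{range2} is $H_0+H>3/4$. It improves the sufficient
condition $H>1/4$ of \cite{SSX20}, and joins the thresholds $H>1/4$ at $H_0=1/2$
\cite{BJQS17} and $H>-1/4$ at $H_0=1$ \cite{WXZ26}.

\subsection{Proof strategies and remarks}\

\smallskip\noindent$\bullet$ {\bf Solvability.}
We keep the scheme of \cite{WXZ26}: a Laplace transform in time, Plancherel's
identity and scaling for existence, and the second chaos as an obstruction. The
estimate that makes it work in all dimensions is a weighted Schur test,
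Lemma~\ref{lem_schur}. It bounds the action of the noise and the action of
Cameron--Martin potentials at the same time.

\smallskip\noindent$\bullet$ {\bf Moment asymptotics.}
The lower bound pairs $u$ with a Wick exponential, as in \cite{Che17,BCC22}, and
pairs the resulting wave with an eigenfunction, as in \cite{WXZ26}. We allow the
potential to be complex. The cost $J_p$ is then the weight in Hall's bound for the
Segal--Bargmann transform of an $L^p$ function \cite{Hal01}.

For the upper bound, we write the low-frequency part of the Wick product as an
average over imaginary potentials and apply Gaussian isoperimetry. Complex
Gaussian potentials and isoperimetry were combined in \cite{BCW26} for $p=2$ and
$d=1$ with a nonnegative covariance; isoperimetry is also used in \cite{Che26}.
We need two further steps. First, the hypercontractive reduction to $p=2$ used in
\cite{BCC22,BCW26,WXZ26} is not sharp here, by Theorem~\ref{thm_const}. We replace
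it by a shift of contour that depends on the noise. Second, the high frequencies
cannot be removed by positivity. We control them through a resolvent bound that is
uniform over non-self-adjoint operators.

\smallskip\noindent$\bullet$ {\bf The constant.}
As $d\to\infty$ the radial eigenvalue problem becomes semiclassical, and its
eigenvalue approaches a critical value of the effective potential. For $\al>8/3$,
moving the critical point off the real axis beats every real potential.

\begin{remark}[What remains open]
We do not determine all pairs $(d,\al)$ for which $\sfK(2)=\sfK_\infty$. In
particular, for $d=2$ and $\al$ close to $3$ we do not know whether \eqref{Kp}
reduces to $\sfK_\infty$ for small $p$. We also do not find the exact lifetime for
$\al=3$ and $d\ge4$, or moment asymptotics in the setting of
Theorem~\ref{thm_time}.
\end{remark}

\noindent$\bullet$ {\bf Organization of the paper.}
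Section~\ref{sec_pre} collects the Gaussian and resolvent estimates.
Sections~\ref{sec_sol}--\ref{sec_time} prove
Theorems~\ref{thm_ham}--\ref{thm_time} in order.

\section{Preliminaries}\label{sec_pre}

We assume $d\ge2$ except in Section~\ref{sec_time}. Write $a=\al/2$ and
$e_\xi(x)=e^{i\xi\cdot x}$. For $\bxi\in(\R^d)^n$, put
$\eta_j=\xi_1+\dots+\xi_j$. The norm $\|\cdot\|_{C^k}$ is the supremum of all
derivatives of order at most $k$. Positive constants $c,C$ may vary between lines.

\subsection{Wiener chaos and Skorokhod solutions}

We refer to \cite{Nua06} for the multiple integrals $I_n$ and the Skorokhod
integral $\delta$. Kernels are identified with their Fourier transforms in the
complex space $L^2(\mu^n)$. Hypercontractivity gives
\begin{equation}\label{hyp}
\|I_n(g)\|_p\le(p-1)^{n/2}\|I_n(g)\|_2\le(p-1)^{n/2}\sqrt{n!}\,\|g\|_{L^2(\mu^n)},
\qquad p\ge2 .
\end{equation}

Let $\cH^*$ be the complexified Cameron--Martin space. It consists of the
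potentials $V=\int e_\xi\,v(\xi)\,\mu(d\xi)$ with $v\in L^2(\mu)$, and
$\|V\|_*=\|v\|_{L^2(\mu)}$. Put $\cD=C_c^\infty(\R^d;\C)\cap\cH^*$. When $\al<2d$,
and in particular when $\al\le3$, the space $\cD$ contains every test function and
is dense in $\cH^*$. Let $W[V]$ be the Paley--Wiener integral of $V$, and
$(\cdot,\cdot)_*$ the complex bilinear extension of the real inner product. The
Wick exponential $\cZ_V=\exp(W[V]-\frac12(V,V)_*)$ satisfies
\begin{equation}\label{wick}
\E[I_n(g)\cZ_V]=\int g\,v^{\otimes n}\,d\mu^n,\qquad
\|\cZ_V\|_{p/(p-1)}=\exp\Big(\frac{J_p(V)}{p-1}\Big).
\end{equation}
The second identity holds because $|\cZ_V|=\cZ_{V_1}\exp(\frac12\|V_2\|_*^2)$.

For smooth $V$, let $w_V$ solve $\partial_t^2w=(\Delta+V)w$ with data $(1,0)$.
With $s_{n+1}=t$, set
\[
g_{n,t,x}(\bxi)=e^{ix\cdot\eta_n}\int_{0<s_1<\dots<s_n<t}\
\prod_{j=1}^n\wh G_{s_{j+1}-s_j}(\eta_j)\,ds,\qquad g_{0,t,x}=1 .
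\]
Since $|g_{n,t,x}|\le t^{2n}/(2n)!$, Picard iteration gives, for Schwartz $V$,
\begin{equation}\label{picard}
w_V(t,x)=\sum_{n\ge0}\int g_{n,t,x}\,v^{\otimes n}\,d\mu^n .
\end{equation}
The corresponding chaos series is
\begin{equation}\label{chaos}
u(t,x)=\sum_{n\ge0}I_n(g_{n,t,x}).
\end{equation}
For $d\ge4$ the kernel $G_t$ is not a measure, so we test the mild equation in
space.

\begin{definition}\label{def_sol}
A \emph{solution} on $[0,T)$ is a $\sigma\{W\}$-measurable,
$L^2(\Omega)$-continuous random field $u$ with the following property. For
$t<T$ and real $\varphi\in C_c^\infty(\R^d)$, the function
$\Psi(y)=\int_0^t(G_{t-s}*\varphi)(y)\,u(s,y)\,ds$ represents an element of
$\operatorname{Dom}\delta\subset L^2(\Omega;\cH)$, and
$\int\varphi(x)(u(t,x)-1)\,dx=\delta(\Psi)$.
\end{definition}

\begin{lemma}\label{lem_S}
Every solution satisfies $\E[u(t,x)\cZ_V]=w_V(t,x)$ for $V\in\cD$. If $\al<2d$,
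its chaos expansion is \eqref{chaos}; in particular it is unique.
\end{lemma}

\begin{proof}
By duality, $\E[\delta(\Psi)\cZ_V]=\E[\cZ_V\int\Psi V\,dy]$. So the continuous
function $\E[u\cZ_V]$ solves the Cauchy problem for $w_V$ in the sense of
distributions, and therefore equals $w_V$. Now replace $V$ by $\zeta V$, compare
powers of $\zeta$ in \eqref{wick} and \eqref{picard}, and polarize. If $\al<2d$,
this identifies the $n$th kernel of $u(t,x)$ with the symmetrization of
$g_{n,t,x}$ as a tempered distribution.
\end{proof}

\subsection{Resolvent estimates}

For $\Re z>0$ let $R_z=(z^2-\Delta)^{-1}$. Its symbol is
$R_z(\eta)=(z^2+|\eta|^2)^{-1}=\int_0^\infty e^{-zt}\wh G_t(\eta)\,dt$. For
$z=s+i\omega$ and $r\ge0$,
\[
|z^2+r^2|^2=\big(s^2+(r-|\omega|)^2\big)\big(s^2+(r+|\omega|)^2\big).
\]
The second factor is at least $(|z|+r)^2/2$ and at least $|z|^2$. Also
$1\le1+r/|z|\le2+|r-|\omega||/s$. Hence, as in \cite{WXZ26},
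\begin{equation}\label{radial}
|R_z(\eta)|\le\frac1{s|z|},\qquad
\int_0^\infty\frac{(|z|+r)^q}{|z^2+r^2|^2}\,dr\le C_q\,\frac{|z|^{q-2}}s
\quad(q<3).
\end{equation}
We also use the elementary bound
\begin{equation}\label{sphere}
\sup_{\eta'}\int_{|\eta|=r}|\eta-\eta'|^{q-d}\,dS(\eta)\le C r^{q-1}
\qquad(1<q\le d\ \text{ or }\ q=d).
\end{equation}

If $\al<3$, fix $\al'\in(\al\vee2,3)$. If $\al=3$ and $d\ge3$, put $\al'=3$. Let
$\kappa=(\al'-d)_+\in[0,1)$ and
\[
m_z(\eta)=\Big(1+\frac{|\eta|}{|z|}\Big)^\kappa,\qquad
\|\phi\|_z^2=(2\pi)^{-d}\int m_z|\wh\phi|^2\,d\eta .
\]
These are equivalent norms on $Y=H^{\kappa/2}(\R^d)$. We write $\|\cdot\|_z$ for
the associated operator norm as well. For $L\ge1$, let $\mu^\sharp$ be the
restriction of $\mu$ to $\{|\xi|>L\}$.

\begin{lemma}\label{lem_schur}
Fix $s_0>0$. There is $C$ such that, with
$c(z)^2=C(\Re z)^{-1}|z|^{\al'-3}$ and for $\Re z\ge s_0$,
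\begin{equation}\label{schur}
\int m_z(\eta'+\xi)\,|R_z(\eta'+\xi)|^2\,\mu(d\xi)\le c(z)^2m_z(\eta'),
\qquad\eta'\in\R^d .
\end{equation}
Consequently,
\begin{equation}\label{ops}
\int\|R_z(e_\xi\phi)\|_z^2\,\mu(d\xi)\le c(z)^2\|\phi\|_z^2,\qquad
\|R_zV\|_z\le c(z)\|V\|_* .
\end{equation}
If $\mu$ is replaced by $\mu^\sharp$, or if $\wh V$ is supported in
$\{|\xi|\ge L\}$, then $c(z)$ can be replaced by $L^{(\al-\al')/2}c(z)$. Finally,
\begin{equation}\label{C1}
\|R_zV\|_z\le C\|V\|_{C^1}\big/\big(|z|\Re z\big).
\end{equation}
\end{lemma}

\begin{proof}
The region $|\xi|\le1$ contributes at most $C(|z|\Re z)^{-2}m_z(\eta')$, which is
acceptable. On $|\xi|>L$ we have $|\xi|^{\al-d}\le L^{\al-\al'}|\xi|^{\al'-d}$.
Moreover,
\[
\int_{|\eta|=r}|\eta-\eta'|^{\al'-d}\,dS(\eta)\le C(|z|+r)^{\al'-1}m_z(\eta').
\]
For $d\ge3$ this is \eqref{sphere}. For $d=2$ it follows from
$|\eta-\eta'|\le(|z|+r)(1+|\eta'|/|z|)$. Now apply \eqref{radial} with
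$q=\al'-1+\kappa<3$. This proves \eqref{schur} and its version for $\mu^\sharp$.

The first bound in \eqref{ops} follows by Fubini's theorem. The second follows by
Cauchy--Schwarz in $R_zV\phi=\int v(\xi)R_z(e_\xi\phi)\,\mu(d\xi)$. Multiplication
by $V$ has norm at most $C\|V\|_{C^1}$ for each of the Fourier weights $1$ and
$(1+|\eta|/|z|)^2$. Interpolation and \eqref{radial} give \eqref{C1}.
\end{proof}

\subsection{A deterministic wave equation with potential}

The dilation $V_\ld=\ld^2V(\ld\,\cdot)$ satisfies
\begin{equation}\label{scale}
w_{V_\ld}(t,x)=w_V(\ld t,\ld x),\qquad \sigma(V_\ld)=\ld\sigma(V),\qquad
J_p(V_\ld)=\ld^{4-\al}J_p(V).
\end{equation}

\begin{lemma}\label{lem_low}
Let $V\in\cD$ and $\Re z>0$. Suppose that $(\Delta+V)f=z^2f$ for some $f\in L^2$
with $\int f\ne0$. Then there is $c_V>0$ such that, for every solution $u$ and all
$\ld>0$, $p\ge2$,
\begin{equation}\label{low}
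\|u(t,x)\|_p\ge c_V\sinh(\ld t\Re z)\exp\Big(-\frac{\ld^{4-\al}J_p(V)}{p-1}\Big).
\end{equation}
If every $g_{n,t,x}$ is in $L^2(\mu^n)$, the same bound holds for
$\liminf_N\|u^{[N]}(t,x)\|_p$.
\end{lemma}

\begin{proof}
The function $f=R_z(Vf)$ is smooth and decays exponentially with its derivatives,
while $w_V(t,\cdot)-1$ has compact support. So $F(t)=\int f\,w_V(t,\cdot)$ solves
$F''=z^2F$ with $F'(0)=0$, and $F(t)=\cosh(zt)\int f$. It follows that
$\sup_y|w_V(t,y)|\ge c_V\sinh(t\Re z)$. Pair $u(t,x)$ with the Wick exponentials of
the translates of $V_\ld$. Lemma~\ref{lem_S}, H\"older's inequality, \eqref{wick}
and \eqref{scale} give \eqref{low}. For the partial sums, use \eqref{picard} in
place of Lemma~\ref{lem_S}.
\end{proof}

If $V$ is real and $\sigma(V)>0$, then $\sigma(V)^2$ is the top of the spectrum of
$\Delta+V$ and has a positive eigenfunction. So the lemma applies with
$z=\sigma(V)$.

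\subsection{The variational constants}

For $\al\le3$, let $S$ be the best constant in
\begin{equation}\label{GN}
\big\||f|^2\big\|_\cH\le S\,\|\nabla f\|_{L^2}^{a},\qquad \|f\|_{L^2}=1 .
\end{equation}
It is the same for real and complex $f$, since $|\nabla|f||\le|\nabla f|$. It is
finite by scaling and the embeddings of Sobolev and Hardy--Littlewood--Sobolev. In
the rough case $d=2$, one uses that products of $W^{1,2}$ functions lie in $H^r$
for all $r<1$. Duality between $\cH$ and $\cH^*$ and the Rayleigh--Ritz principle
give
\begin{equation}\label{real}
\sup\big\{\sigma(V)^2\colon V\in\cD\text{ real},\ \|V\|_*=r\big\}
=\sup_{k>0}\big\{Srk^{a/2}-k\big\}=\sfG\,r^{4/(4-\al)} .
\end{equation}

Now let $\al<3$. Optimizing over $r$ shows that real potentials give the value
$\sfK_\infty>0$ in \eqref{Kp}. If $z^2$ is an eigenvalue of $\Delta+V$ and
$\Re z\ge s_0$, then $1$ is an eigenvalue of $R_zV$, so \eqref{ops} gives
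\begin{equation}\label{apriori}
|z|^{3-\al'}\Re z\le C\|V\|_*^2 .
\end{equation}
As $4-\al'>1$, this shows that $\sfK(p)<\infty$. By \eqref{scale},
\begin{equation}\label{Ktheta}
\sup_{V\in\cD}\{\sigma(V)-\theta J_p(V)\}=\theta^{-1/(3-\al)}\sfK(p)=:\sfK_\theta,
\qquad\theta>0 .
\end{equation}
For $p\le q$ we have $\frac{p-1}{q-1}J_q\le J_p\le J_q$. Thus $\sfK$ is
nonincreasing and continuous.

\begin{lemma}\label{lem_BS}
Let $\al<3$, $h\in\cH^*$ and $\Re z>0$. Then $R_zh$ is compact on $Y$. If $1-R_zh$
is not invertible, then $\Re z\le\sfK_\theta+\theta J_p(h)$.
\end{lemma}

\begin{proof}
Take $V_n\in\cD$ converging to $h$. By \eqref{ops}, the compact operators $R_zV_n$
converge in norm to $R_zh$. If $1$ is an eigenvalue of $R_zh$, it is isolated, so
$R_zV_n$ has eigenvalues $1/\zeta_n\to1$. Then $z^2$ is an eigenvalue of
$\Delta+\zeta_nV_n$. Apply \eqref{Ktheta} to $\zeta_nV_n$ and let $n\to\infty$.
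\end{proof}

\section{Proof of Theorem~\ref{thm_ham}: optimal solvability}\label{sec_sol}

\begin{proof}[Proof of Theorem~\ref{thm_ham} \bf(nonexistence)]
Let $\al>3$. A large multiple $V$ of $\Delta^j\phi$, with $j$ large and
$0\ne\phi\in C_c^\infty$ real, belongs to $\cD$ and has $\sigma(V)>0$. For each
$t>0$ the right side of \eqref{low} tends to infinity with $\ld$. So there is no
solution.

Let $\al=3$ and $t>T_p$. By \eqref{real}, some real $V\in\cD$ satisfies
$t\sigma(V)>\|V\|_*^2/(2(p-1))$. Again the right side of \eqref{low} is unbounded
in $\ld$. With Lemma~\ref{lem_ker} below, this proves the last two assertions of
(iii).

Let $\al=3$ and $d=2$. Following \cite{WXZ26}, consider
\[
g_{2,t,0}(\xi_1,\xi_2)=\int_0^t\wh G_{t-s}(\xi_1+\xi_2)\,
\frac{1-\cos(s|\xi_1|)}{|\xi_1|^2}\,ds .
\]
On $\{|\xi_1+\xi_2|\le1/t\}$ this kernel and its transpose are nonnegative, and
the kernel is at least $c_t|\xi_1|^{-2}$ when $|\xi_1|\ge4/t$. The squared norm of
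the symmetrization is therefore at least
$c_t\int_{|\xi|\ge4/t}|\xi|^{-4}|\xi|^2\,d\xi=\infty$. By Lemma~\ref{lem_S} there
is no solution.
\end{proof}

\begin{lemma}\label{lem_ker}
If $\al<3$, or if $\al=3$ and $d\ge3$, then
$\|g_{n,t,x}\|_{L^2(\mu^n)}^2\le C^nt^{(4-\al)n}/(n!)^{4-\al}$.
\end{lemma}

\begin{proof}
The Laplace transform of $t\mapsto g_{n,t,0}$ is $z^{-1}\prod_jR_z(\eta_j)$. Apply
Plancherel's identity on the line $z=1+i\omega$. Since $m_z\ge1=m_z(0)$, we may use
\eqref{schur} in $\xi_n,\dots,\xi_1$ successively to get
\[
\int_0^\infty e^{-2t}\|g_{n,t,0}\|_{L^2(\mu^n)}^2\,dt
\le\frac1{2\pi}\int_\R\frac{c(1+i\omega)^{2n}}{1+\omega^2}\,d\omega\le C^n .
\]
The identity $g_{n,t,x}(\bxi)=e^{ix\cdot\eta_n}t^{2n}g_{n,1,0}(t\bxi)$ shows that
the squared norm is homogeneous of degree $(4-\al)n$ in $t$. Integrating in $t$
and using Stirling's formula completes the proof.
\end{proof}

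\begin{proof}[Proof of Theorem~\ref{thm_ham} \bf(existence)]
By \eqref{hyp} and Lemma~\ref{lem_ker},
\begin{equation}\label{term}
\|I_n(g_{n,t,x})\|_p\le\big(C(p-1)t^{4-\al}\big)^{n/2}\big/(n!)^{(3-\al)/2}.
\end{equation}
So \eqref{chaos} converges in $L^p(\Omega)$, locally uniformly in $t$ and
uniformly in $x$. This holds for all $t$ if $\al<3$, and for $t<1/(C(p-1))$ if
$\al=3$. Each term is continuous in $(t,x)$, because dilations and modulations act
continuously on $L^2(\mu^n)$.

The $n$th chaos kernel of the function $\Psi$ in Definition~\ref{def_sol} is
$k_n=\int\varphi(x)g_{n+1,t,x}\,dx$, symmetrized in its first $n$ variables.
Lemma~\ref{lem_ker} gives $\sum_n(n+1)!\,\|k_n\|^2<\infty$. By
\cite[Proposition~1.3.7]{Nua06}, $\Psi\in\operatorname{Dom}\delta$ and
$\delta(\Psi)=\sum_nI_{n+1}(k_n)=\int\varphi\,(u(t,\cdot)-1)$. Uniqueness is in
Lemma~\ref{lem_S}.
\end{proof}

\section{Proof of Theorem~\ref{thm_mom}: sharp lower and upper moment bounds}
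\label{sec_mom}

Fix $\al<3$ and write $T=t_{p,\al}$. The choice $\ld=((p-1)t)^{1/(3-\al)}$ gives
$\ld t=T$. By stationarity and scaling, $u(t,x)$ has the law of
\[
U=\sum_{n\ge0}\eps^nI_n(g_{n,T,0}),\qquad \eps=\big((p-1)T\big)^{-1/2}.
\]
Put $\Phi_T(p)=T^{-1}\log\|U\|_p$.

\begin{proposition}\label{prop_mom}
For every $p\ge2$, $\Phi_T(p)\to\sfK(p)$ as $T\to\infty$. Moreover,
$\liminf_T\inf_{p\ge2}\Phi_T(p)\ge\sfK_\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm_mom}]
Hypercontractivity of the Ornstein--Uhlenbeck semigroup shows that $\Phi_T$ is
nonincreasing in $p$; this is L\^e's comparison \cite{Le16}. Monotone functions
that converge pointwise to a continuous limit converge uniformly on compact
intervals. Take $p_0$ from Theorem~\ref{thm_const}(i), whose proof does not use
this section. For $p\ge p_0$ we have
$\sfK_\infty-o(1)\le\Phi_T(p)\le\Phi_T(p_0)\to\sfK_\infty$, uniformly in $p$.
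\end{proof}

\subsection{Sharp lower bound}

With the above $\ld$, \eqref{low} reads
$\|U\|_p\ge c_V\sinh(T\Re z)e^{-TJ_p(V)}$. For real $V$ this does not involve $p$,
which proves the second assertion of Proposition~\ref{prop_mom}.

For complex $V$ we must remove the assumption $\int f\ne0$. If $\int f=0$, choose
$\psi\in C_c^\infty(\{f\ne0\})$ with $\int\psi\ne0$. For small $\varrho\ne0$, the
function $f+\varrho\psi$ has nonzero integral. It is an eigenfunction, with the
same eigenvalue $z^2$, for the potential
\[
V+\varrho\,\frac{(z^2-\Delta-V)\psi}{f+\varrho\psi}\in\cD .
\]
This potential tends to $V$ in $\cH^*$ as $\varrho\to0$. Hence
$\liminf_T\Phi_T(p)\ge\sfK(p)$.

\subsection{Sharp upper bound}

Fix $p\ge2$ and $\theta\in(0,1)$. Take $s_0=\sfK_\infty$ in Lemma~\ref{lem_schur},
and set
\[
s(h)=\sfK_\theta+1-\theta+\theta J_p(h),\qquad h\in\cH^* .
\]
We need two lemmas, which are proved in Section~\ref{ss_aux}.

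\begin{lemma}\label{lem_inv}
There is $A\ge1$ such that $\|(1-R_zh)^{-1}\|_z\le A$ for all $h\in\cH^*$ and
$\Re z\ge s(h)$.
\end{lemma}

For a smooth complex $V$ and $\bxi\in(\R^d)^n$, put $w_0=w_V$. Let $w_j$ solve
$(\partial_t^2-\Delta-V)w_j=e_{\xi_j}w_{j-1}$ with zero data, and set
$g_n^V(\bxi)=w_n(T,0)$. This is an entire function of $V$. By finite speed of
propagation, it depends only on $V$ in the ball $B_T$. Fix
$\chi\in C_c^\infty(B_{T+2})$, equal to $1$ on $B_{T+1}$, with derivatives bounded
uniformly in $T\ge1$.

\begin{lemma}\label{lem_high}
Let $V$ be smooth with bounded derivatives, $s\ge s_0$ and $A'\ge1$. Suppose that
$\|(1-R_zV)^{-1}\|_z\le A'$ for all $\Re z\ge s$. Then
\[
\|g_n^V\|_{L^2((\mu^\sharp)^n)}\le Ce^{sT}T^{d/2}(n+1)^d
\big[A'(1+\|V\|_{C^{d+1}})\big]^{d+1}\big(CA'L^{(\al-\al')/2}\big)^n,
\]
where $C$ does not depend on $n,T,L,V,s,A'$.
\end{lemma}

\begin{proof}[Proof of the upper bound in Proposition~\ref{prop_mom}]
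Split $W=W^\flat+W^\sharp$ into independent parts with frequencies $|\xi|\le L$ and
$|\xi|>L$. The field $W^\flat$ is smooth, and we view it in
$E=C^{d+1}(\overline{B_{T+2}})$. Its Cameron--Martin space $\cH^\flat$ consists of
the real $h\in\cH^*$ with frequencies $|\xi|\le L$. These satisfy
$\|h\|_{C^{d+1}}\le C_L\|h\|_*$. We write $\|\cdot\|_{p,\sharp}$ for the $L^p$ norm
with respect to $W^\sharp$ alone.

\emph{Step 1: truncation.} Let $U'$ be the part of $U$ of degree at most $NT$ in
$W^\sharp$. The $m$th chaos component of $U-U'$ vanishes unless $m>NT$, and it is
an orthogonal projection of that of $U$. So, as in \eqref{term},
\[
\|U-U'\|_p\le\sum_{m>NT}(CT^{3-\al})^{m/2}\big/(m!)^{(3-\al)/2}\le1
\]
for a large $N$ that does not depend on $T\ge1$ or $L$. Fix this $N$, and define
\[
F(V)=\sum_{n\le NT}\eps^nI_n^\sharp(g_n^V),
\]
where $I_n^\sharp$ is the multiple integral for $W^\sharp$. For $n\le NT$ we have
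$\eps^2(p-1)n\le N$. Fix $L$ so large that
$2CA\sqrt N\,L^{(\al-\al')/2}\le1/2$, with $C$ from Lemma~\ref{lem_high}. If $V$
satisfies the hypothesis of that lemma with $A'=2A$, then \eqref{hyp} gives
\begin{equation}\label{Fbd}
\|F(V)\|_{p,\sharp}\le Ce^{sT}T^{d/2}(1+\|V\|_{C^{d+1}})^{d+1}.
\end{equation}
By \eqref{C1}, this applies to $\chi V$ with $s=C(1+\|V\|_E)$, for any smooth $V$.
Thus $F$ is an $L^p$-valued entire function with
$\|F(V)\|_{p,\sharp}\le C_T\exp(C_T\|V\|_E)$. By Fernique's theorem, this
justifies the Gaussian integrations in Step 2.

\emph{Step 2: a complex representation.} Let $W'$ be an independent copy of
$W^\flat$, with expectation $\E'$. We claim that
\begin{equation}\label{rep}
U'=\E'F\big(\eps(W^\flat+iW')\big).
\end{equation}
Let $k^\flat,k^\sharp$ be real Schwartz potentials with frequencies in $|\xi|<L$
and $|\xi|>L$ respectively. The variables $\cZ_{k^\flat}\cZ_{k^\sharp}$ are total
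in $L^2(\Omega)$. By \eqref{picard}, pairing $U$ with one of them gives
$w_{\eps(k^\flat+k^\sharp)}(T,0)$. Pairing $U'$ retains the terms of degree at most
$NT$ in $k^\sharp$, and by Duhamel's formula their sum is
$\E[F(\eps k^\flat)\cZ_{k^\sharp}]$. On the right side of \eqref{rep}, the
Cameron--Martin formula gives
$\E[F(\eps(k^\flat+W^\flat+iW'))\cZ_{k^\sharp}]$. The law of $W^\flat+iW'$ is
invariant under multiplication by unimodular constants. So the two pairings agree
by the mean value property, and \eqref{rep} follows.

Fix $W^\flat$ and $b\in\cH^\flat$. By the Cameron--Martin formula, the entire
function
\[
\zeta\longmapsto\E'\Big[F\big(\eps(W^\flat+iW'+i\zeta b)\big)
e^{-\zeta W'[b]-\zeta^2\|b\|_*^2/2}\Big]
\]
is constant on $\R$, and hence on $\C$. Taking $\zeta=i$ gives
\begin{equation}\label{shift}
\|U'\|_{p,\sharp}\le e^{\|b\|_*^2/2}\,
\E'\big\|F\big(\eps(W^\flat-b+iW')\big)\big\|_{p,\sharp}.
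\end{equation}
This holds for all $b$ at once, so $b$ may depend on $W^\flat$.

\emph{Step 3: isoperimetry.} Stationarity and Sobolev embedding give
$\E\|W^\flat\|_E^q\le C_{q,L}T^d$ for large $q$. So the set
$\mathcal A=\{r\colon\|r\|_E\le T^{1/4}\}$ has probability at least $1/2$ for large
$T$. Put
\[
D=1+\inf\{\|h\|_*\colon h\in\cH^\flat,\ W^\flat-h\in\mathcal A\},
\]
and define $D'$ from $W'$ in the same way. The Borell--Sudakov--Tsirelson
inequality \cite{Led96} states that $\PP(D>1+\rho)\le e^{-\rho^2/2}$ for
$\rho\ge0$.

Write $W^\flat=h+r$ and $W'=h'+r'$, with $r,r'\in\mathcal A$, $\|h\|_*\le D$ and
$\|h'\|_*\le D'$. Take $b=h/p$ in \eqref{shift}. On $B_T$, the potential there
equals
\[
V=\tilde h+\eps\chi(r+ir'),\qquad \tilde h=\eps\big((1-\tfrac1p)h+ih'\big).
\]
The second term of $V$ has $C^{d+1}$ norm $O(T^{-1/4})$. By \eqref{C1} and
Lemma~\ref{lem_inv}, for large $T$ we have $\|(1-R_zV)^{-1}\|_z\le2A$ whenever
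$\Re z\ge s(\tilde h)$. Moreover,
\[
TJ_p(\tilde h)\le\frac{p-1}{2p^2}D^2+\frac12D'^2 .
\]
Inserting \eqref{Fbd} into \eqref{shift} yields
\[
\|U'\|_{p,\sharp}\le CT^{d/2}e^{(\sfK_\theta+1-\theta)T}
\exp\Big(\frac{1+\theta(p-1)}{2p^2}D^2\Big)\,
\E'\big[(D+D')^{d+1}e^{\theta D'^2/2}\big].
\]
Since $\theta<1$, the last expectation is at most $CD^{d+1}$. Since
$(1+\theta(p-1))/p<1$, the resulting function of $D$ is bounded in $L^p(\Omega)$,
uniformly in $T$. Therefore $\limsup_T\Phi_T(p)\le\sfK_\theta+1-\theta$. Let
$\theta\uparrow1$.
\end{proof}

\subsection{Auxiliary estimates for the upper bound}\label{ss_aux}

\begin{proof}[Proof of Lemma~\ref{lem_inv}]
We have $\Re z\ge\theta\|h\|_*^2/2$ and $\al'<3$. So $c(z)\|h\|_*\le1/2$ unless
$\|h\|_*$ and $|z|$ are both at most some constant $M$. By \eqref{ops}, only this
bounded range remains. We treat it by a version of Carleman's determinant argument
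\cite[Section~XI.9]{DS63}.

We first show that $R_zh=B_1+B_2$, where $\|B_1\|_z\le1/4$ and $B_2$ has uniformly
bounded rank. The frequencies of $h$ above $L_1$ contribute norm at most $1/12$ if
$L_1$ is large, by Lemma~\ref{lem_schur}. The rest, $h_0$, is bounded in $C^1$. It
is also bounded in $L^q$ for $q=2\vee(2d/\al)$, by the Sobolev inequality if
$\al<d$ and by Plancherel's identity otherwise. Let $\Pi$ be the projection onto
frequencies below $L_2$. For large $L_2$, $\|(1-\Pi)R_zh_0\|_z\le1/12$. The
operator $\Pi R_zh_0$ involves only bounded frequencies, on which $\|\cdot\|_z$ is
comparable with the $L^2$ norm. The Kato--Seiler--Simon inequality
\cite[Theorem~4.1]{Sim05} bounds the Schatten $q$-norm of $\psi(-i\nabla)h_0$ by
$C\|\psi\|_{L^q}\|h_0\|_{L^q}$. Hence $\Pi R_zh_0$ is within $1/12$ of an operator
of bounded rank.

The functions $\mathsf d(\zeta)=\det\big(1-\zeta(1-\zeta B_1)^{-1}B_2\big)$ are
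holomorphic and uniformly bounded on $|\zeta|<2$, and $\mathsf d(0)=1$. They vanish
exactly where $1-\zeta R_zh$ is not invertible. Choose $\varrho\in(0,1)$ such that
$|J_p(\zeta h)-J_p(h)|<1-\theta$ whenever $|\zeta-1|<\varrho$ and $\|h\|_*\le M$.
By Lemma~\ref{lem_BS}, $\mathsf d$ has no zero in this disc. The theorems of Montel
and Hurwitz now give $|\mathsf d(1)|\ge c>0$, uniformly in $z$ and $h$. Cramer's
rule, in a space of bounded dimension, then bounds the inverse of
$1-(1-B_1)^{-1}B_2$. This bounds the inverse of $1-R_zh$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_high}]
Replace the constant $1$ by $\chi$ in the mild equation for $w_0$. This does not
change $w_n(T,0)$. With $Q=(1-R_zV)^{-1}$, the Laplace transform of $w_n$ becomes
$z^{-1}\phi_n$, where
\[
\phi_n=QR_ze_{\xi_n}\,QR_ze_{\xi_{n-1}}\cdots QR_ze_{\xi_1}\,Q\chi .
\]
By Sobolev embedding,
$|\phi_n(0)|\le C\sum_{|\gamma|\le d}\|(\partial-i\eta_n)^\gamma\phi_n\|_z$. We
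have
\[
\partial_jQ=Q\partial_j+QR_z(\partial_jV)Q,\qquad
(\partial-i\eta_k)e_{\xi_k}=e_{\xi_k}(\partial-i\eta_{k-1}).
\]
So $(\partial-i\eta_n)^\gamma\phi_n$ is a sum of at most $C(n+1)^d$ products. Each
is obtained from $\phi_n$ by differentiating $\chi$ and inserting at most $d$
factors $R_z(\partial^{\gamma'}V)Q$ with $|\gamma'|\le d$. No derivative falls on
an exponential.

Bound the inserted factors by \eqref{C1}, and integrate in $\xi_n,\dots,\xi_1$
using \eqref{ops} for $\mu^\sharp$. For $n\ge1$ this gives
\[
\|\phi_n(0)\|_{L^2((\mu^\sharp)^n)}\le CT^{d/2}(n+1)^d
\big[A'(1+\|V\|_{C^{d+1}})\big]^{d+1}\big(CA'L^{(\al-\al')/2}\big)^n|z|^{(\al'-3)/2}.
\]
For $n=0$ the same bound holds for $\phi_0(0)-1=(QR_zV\chi)(0)$, by \eqref{C1}.

For fixed $\bxi$, the same expansion and \eqref{C1} show that
$z^{-1}(\phi_n(0)-\mathbf 1_{\{n=0\}})$ is holomorphic and $O(|z|^{-2})$ on
$\Re z\ge s$. We may therefore invert the Laplace transform along $\Re z=s$. The
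function $|z|^{-1+(\al'-3)/2}$ is integrable on that line, uniformly in $s\ge s_0$.
Minkowski's inequality completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm_const}: real and complex potentials}

Continuity and monotonicity were shown after \eqref{Ktheta}. In the next two
proofs, $V\in\cD$, $z=s+i\omega$ with $s>0$, and $(\Delta+V)f=z^2f$ with
$\|f\|_{L^2}=1$. We put $k=\|\nabla f\|_{L^2}^2$ and
$\ell=\min_{y>0}(1+y)y^{-a/2}$. Note that $\ell\le2$, and that \eqref{real} gives
\begin{equation}\label{ell}
\sfG^{2-a}=S^2/\ell^2,\qquad \ell^{-2}=\tfrac14a^a(2-a)^{2-a}.
\end{equation}

\subsection{When real potentials are optimal}

\begin{proof}[Proof of Theorem~\ref{thm_const}(i)]
Suppose that $s-J_p(V)\ge\sfK_\infty$. Since $J_p(V)\ge\frac12\|V\|_*^2$,
\eqref{apriori} bounds $\|V\|_*$ and $|z|$ independently of $p$. The identity
$z^2+k=\int V|f|^2$ and \eqref{GN} then bound $k$. The imaginary part of this
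identity gives $2s|\omega|\le C\|V_2\|_*$, and its real part gives
$s^2-\omega^2\le\sigma(V_1)^2$. As $s\ge\sfK_\infty$, we get
$s\le\sigma(V_1)+\omega^2/s\le\sigma(V_1)+C'\|V_2\|_*^2$. Hence
$s-J_p(V)\le\sfK_\infty$ once $p-1\ge2C'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_const}(ii)]
It suffices to show that $\sigma(V)^{4-\al}\le\sfG^{2-a}\|V\|_*^2$ for complex $V$.
By \eqref{scale} and \eqref{ell}, we must rule out $s=1$ and $S\|V\|_*<\ell$.

Let $X$ be the variable $|\eta|^2$ under the probability measure
$(2\pi)^{-d}|\wh f(\eta)|^2d\eta$, so that $\E X=k$. Put $\psi(y)=|z^2+y|$. The
eigenvalue equation gives $\psi(|\eta|^2)|\wh f|\le(2\pi)^{-d}|\wh V|*|\wh f|$.
Integrate this against $|\wh f|$, and apply \eqref{GN} to the function whose
Fourier transform is $|\wh f|$. We obtain
\begin{equation}\label{jensen}
\E\psi(X)\le S\|V\|_*k^{a/2}<\ell k^{a/2}\le\min\{1+k,\ 2k^{a/2}\}.
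\end{equation}
The function $\psi$ is convex, with $\psi''=4\omega^2/\psi^3$, and
\begin{equation}\label{psi}
\psi(k)^2=(1+k)^2-\omega^2(2k-2-\omega^2)=4k+(k-1-\omega^2)^2 .
\end{equation}
If $a\le1$, Jensen's inequality forces both $k>1$ and $k<k^a$, which is impossible.

Now let $1<a\le5/4$, and take $\al'=11/4$. All constants below are uniform in this
range of $a$. A fixed trial function shows $S\ge c$, so $\|V\|_*\le C$. Then
$|z|\le C$ by \eqref{apriori}, and $k\le C$ by \eqref{jensen}. From $f=R_z(Vf)$ and
Cauchy--Schwarz,
\[
|\wh f(\eta)|^2\le C\int|\wh f(\eta+\xi)|^2\,\mu(d\xi).
\]
Let $\Sigma$ be a spherical shell about the origin, of bounded radius and thickness
$\varrho$. Then $\mu(\eta'-\Sigma)\le C\varrho(1+|\eta'|)^{1/2}$; for $d\ge3$ use
\eqref{sphere}. Hence $\int_\Sigma|\wh f|^2\le C\varrho$. It follows that
$\PP(|X-k|>c)\ge1/2$ for some $c>0$. By convexity we obtain
$\E\psi(X)\ge\psi(k)+c_1\omega^2$ for some $c_1>0$.

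Since $\psi(k)\ge1$, \eqref{jensen} gives
$\psi(k)^2+2c_1\omega^2<\min\{(1+k)^2,4k^a\}$. By \eqref{psi}, the first bound
implies $k-1>c_1$. The second implies
$(k-1-\omega^2)^2+2c_1\omega^2\le C(a-1)$, and so $k-1\le C\sqrt{a-1}$. These are
incompatible when $a$ is close to $1$.
\end{proof}

\subsection{Complex potentials in high dimensions}

Fix $a\in(4/3,3/2)$. Put $b=a-1$ and $\hbar^2=4/((d-1)(d-3))$. In this subsection
$o(1)$ refers to $d\to\infty$. Multiplying $\mu$ by a constant multiplies $\sfK(2)$
and $\sfK_\infty$ by the same factor, so we normalize the covariance to be
$|x|^{-2a}$. For $\zeta$ near $1$, define
\[
P_\zeta(y)=\frac{1+\zeta}{a\zeta}\Big(\frac{1+\zeta}{1+\zeta y}\Big)^a,\qquad
E_\zeta=P_\zeta(1)-1=\frac{1-b\zeta}{a\zeta}.
\]
The normalization gives $P_\zeta'(1)=-1$. Thus $y=1$ is a critical point of
$P_\zeta(y)-1/y$, with critical value $E_\zeta$.

\begin{lemma}\label{lem_d}
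\begin{enumerate}
\item $S\le(1+o(1))\,2^{-a/2}\hbar^a$.
\item For fixed $\nu$ with $\Re\nu>0$,
$\|(\nu+|x|^2)^{-a}\|_*^2=(2\Re\nu)^{-a}+o(1)$.
\item There is $\varrho_0>0$ such that the following holds for $|\zeta-1|\le\varrho_0$
and $|\arg\rho|<\pi/4$. For large $d$, the operator
$\Delta+\hbar^{-2}\rho P_\zeta(\rho|x|^2)$ has an eigenvalue
$\hbar^{-2}\rho\,(E_\zeta+o(1))$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_const}(iii)]
For small real $\tau,\phi$, take $\zeta=e^{i\tau}$ and $\rho=e^{-i(\phi+\tau)}$.
The potential $V=\hbar^{-2}\rho P_\zeta(\rho|x|^2)$ is a unimodular multiple of
\[
\hbar^{-2}a^{-1}\big(2\cos\tfrac\tau2\big)^{a+1}(e^{i\phi}+|x|^2)^{-a}.
\]
By Lemma~\ref{lem_d}(iii), $\Delta+V$ has an eigenvalue
\[
z^2=\hbar^{-2}\big(a^{-1}|1-b\zeta|e^{-i\vartheta}+o(1)\big),\qquad
\vartheta=\phi+2\tau-\arg(1-b\zeta).
\]
Parts (i) and (ii) of the lemma and \eqref{ell} give
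\[
\liminf_{d\to\infty}\frac{(\Re z)^{4-\al}}{\sfG^{2-a}\|V\|_*^2}\ge
\Xi:=\Big(\frac{|1-b\zeta|}{1-b}\cos^2\frac\vartheta2\Big)^{2-a}
\frac{\cos^a\phi}{\cos^{2a+2}(\tau/2)} .
\]
Up to terms of fourth order in $(\tau,\phi)$,
\[
\log\Xi=\frac{b\tau^2}{2(1-b)}-\frac{1-b}4\Big(\phi+\frac{2-b}{1-b}\tau\Big)^2
-\frac a2\phi^2+\frac{a+1}4\tau^2 .
\]
The choice $\phi=-\frac{3-a}{2+a}\tau$ yields
\[
\log\Xi=\frac{a(3-a)(3a-4)}{4(2-a)(2+a)}\,\tau^2+O(\tau^4).
\]
Since $a>4/3$, we can fix a small $\tau$ for which $\Xi>1$. Then
$(\Re z)^{4-\al}>\sfG^{2-a}\|V\|_*^2$ for large $d$. Optimizing over dilations
gives $\ld\Re z-\frac12\|V_\ld\|_*^2>\sfK_\infty$ for some $\ld>0$.
Lemma~\ref{lem_BS} with $\theta=1$ and $p=2$ now shows that $\sfK(2)>\sfK_\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_d}]
(i) By the Riesz and P\'olya--Szeg\H o inequalities, we may take $f$ real and
radial in \eqref{GN}. Let $\Theta$ be one coordinate of a uniform point on the unit
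sphere. By convexity and the symmetry of $\Theta$, the average of $|x-y|^{-2a}$
over $|x|=r$, $|y|=r'$ is at most $(r^2+r'^2)^{-a}\,\E(1-\Theta)^{-a}$. This is at
most $(1+o(1))(2rr')^{-a}$. The inequalities of Jensen and Hardy give
\[
\|f^2\|_\cH\le(1+o(1))2^{-a/2}\int\frac{f^2}{|x|^a}
\le(1+o(1))2^{-a/2}\Big(\frac{4\|\nabla f\|_{L^2}^2}{(d-2)^2}\Big)^{a/2}.
\]

(ii) Let $Z$ be a random vector with density proportional to $(1+|x|^2)^{a-d}$.
The convolution of this density with $|x|^{-2a}$ is a multiple of $(1+|x|^2)^{-a}$.
This is the Euler--Lagrange equation for Lieb's extremals \cite{Lie83}. Letting
$|x|\to\infty$ shows that the multiple is $1$. By scaling, the potentials
$V^\nu=(\nu+|x|^2)^{-a}$ satisfy
\[
(V^\nu,V^{\nu'})_*=\E\big(\nu'+\nu|Z|^2\big)^{-a},\qquad \nu,\nu'>0 .
\]
We have $V^\nu=\Gamma(a)^{-1}\int_0^\infty r^{a-1}e^{-r\nu}e^{-r|x|^2}dr$ and
$\|e^{-r|x|^2}\|_*=C_dr^{-a/2}$. So $\nu\mapsto V^\nu\in\cH^*$ is holomorphic for
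$\Re\nu>0$, and the formula extends to this half-plane. Take $\nu'=\bar\nu$. The
variable $|Z|^2/(1+|Z|^2)$ has the beta law with parameters $(d/2,d/2-a)$, so
$|Z|^2\to1$ in probability. Bounded convergence gives (ii).

(iii) On radial functions,
$\hbar^{-1}(-\hbar^2\Delta-P_\zeta(|x|^2)+E_\zeta)$ is unitarily equivalent to
\[
A_\zeta=-\hbar\,\partial_r^2+\hbar^{-1}q_\zeta(r^2)\quad\text{on }L^2(0,\infty),
\qquad q_\zeta(y)=1/y-P_\zeta(y)+E_\zeta .
\]
Each $q_\zeta$ vanishes to second order at $y=1$. Since $2/(1+y)\le y^{-1/2}$ and
$a<2$,
\[
q_1(y)\ge y^{-1}-\tfrac2ay^{-a/2}+\tfrac2a-1\ge c\min\{(y-1)^2,1\}.
\]
Also $|q_\zeta-q_1|\le C|\zeta-1|\min\{(y-1)^2,1\}$. Hence, uniformly in $d$,
\begin{equation}\label{form}
\big\|(A_1+1)^{-1/2}(A_\zeta-A_1)(A_1+1)^{-1/2}\big\|\le C|\zeta-1| .
\end{equation}

Substitute $r=1+\sqrt\hbar\,x$. The potential of $A_1$ converges locally uniformly
to $e_0^2x^2$ for some $e_0>0$, and it is at least $c\min\{x^2,1/\hbar\}$. By the
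harmonic approximation \cite{Sim83}, the two lowest min--max values of $A_1$ tend
to $e_0$ and $3e_0$. So $(A_1+1)^{1/2}(A_1-\ld)^{-1}(A_1+1)^{1/2}$ is bounded on
the circle $|\ld-e_0|=e_0$, uniformly for large $d$. By \eqref{form}, this circle
stays in the resolvent set of $A_\zeta$ for $|\zeta-1|\le\varrho_0$, where
$\varrho_0$ does not depend on $d$. The Riesz projection keeps rank one, so
$A_\zeta$ has an eigenvalue inside the circle. This proves (iii) for $\rho=1$, with
eigenvalue $z_0^2=\hbar^{-2}(E_\zeta+O(\hbar))$.

For other $\rho$ we use complex dilation \cite{AC71}. The compact operators
\[
B(\rho)=(\rho z_0^2-\Delta)^{-1}\hbar^{-2}\rho P_\zeta(\rho|x|^2)
\]
on $L^2(\R^d)$ are holomorphic in the sector $|\arg\rho|<\pi/4$. By scaling,
$1-B(\rho)$ is not invertible for any $\rho>0$. By the analytic Fredholm theorem,
it is not invertible anywhere in the sector. Thus $\rho z_0^2$ is an eigenvalue.
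\end{proof}

\section{Proof of Theorem~\ref{thm_time}: noise fractional in time}\label{sec_time}

Here $d\ge1$ and $\jo\omega=(1+\omega^2)^{1/2}$. At $x=0$, the $n$th chaos kernel
has Fourier transform
\[
g_{n,t}(\boldsymbol\tau,\bxi)=\int_{0<s_1<\dots<s_n<t}\
\prod_{j=1}^ne^{i\tau_js_j}\,\wh G_{s_{j+1}-s_j}(\eta_j)\,ds .
\]

\begin{proof}[Proof of Theorem~\ref{thm_time} \bf(nonexistence)]
For large $r=|\xi|$ and $|\tau-r|\le1/t$, we have $|g_{1,t}|\ge c_t/r$. So the
first chaos has variance at least $c_t\int^\infty r^{\al+\beta-4}dr$. This is
infinite if $\al+\beta\ge3$.

The remaining case is $d=1$ and $\al+\beta\ge5/2$. Put
\[
\xi_1=r,\quad \xi_2=-r+y_1,\quad \tau_1=r+y_2,\quad \tau_2=-r-y_2+y_3 .
\]
Expand the sines of frequency $\xi_1$ and $\xi_2$ into exponentials. By the
Riemann--Lebesgue lemma, $r$ times the sum of $g_{2,t}$ and its transpose converges
as $r\to\infty$ to a continuous function $\Gamma_t(y)$, locally uniformly in
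$y\in\R^3$. The identity
$2\cos((r+y_2)s)\sin(rs)=\sin((2r+y_2)s)-\sin(y_2s)$ gives
\[
\Gamma_t(0,1/t,0)=-\int_{0<s_1<s_2<t}(t-s_2)\sin\frac{s_2-s_1}t\,ds\ne0 .
\]
Integrating over a small neighborhood of this point, we see that the second chaos
has variance at least $c_t\int^\infty r^{-2+2(\al-1)+2(\beta-1)}dr=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_time} \bf(existence)]
Assume \eqref{range2}, and let $\epsilon>0$ be small. We find a weight $m\ge1$,
with $m(\cdot,0)$ bounded, such that
\begin{equation}\label{schur2}
\iint m(\omega,\eta)\,|R_{1+i\omega}(\eta)|^2\,|\omega-\omega'|^{\beta-1}
|\eta-\eta'|^{\al-d}\,d\eta\,d\omega\le Cm(\omega',\eta').
\end{equation}
We use the two bounds
\begin{equation}\label{conv}
\int\frac{|\omega-\omega'|^{\beta-1}}{\jo\omega^{\beta+\epsilon}}\,d\omega\le C,\qquad
\int\frac{|\omega-\omega'|^{\beta-1}}{\jo\omega}\,d\omega
\le C\jo{\omega'}^{\beta-1+\epsilon}.
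\end{equation}

If $\al<d$, take $m=1$. Choose $q\in[\al,d]$ with $q<3-\beta$ and either $q>1$ or
$q=d$. Split the $\eta$ integral at $|\eta-\eta'|=1$. By \eqref{radial} and
\eqref{sphere}, it is at most $C\jo\omega^{q-3}\le C\jo\omega^{-\beta-\epsilon}$.
So \eqref{schur2} holds.

If $\al\ge d$, then $d\le2$, and we take
$m=1+|\eta|^{\al-d}\jo\omega^{\beta-1+\epsilon}$. Use
$|\eta-\eta'|^{\al-d}\le C(|\eta|^{\al-d}+|\eta'|^{\al-d})$ and \eqref{radial},
which applies because $2\al-d-1<3$. The $\eta$ integral is at most a constant times
\[
\jo\omega^{\al-3}+\jo\omega^{2\al+\beta-d-4+\epsilon}
+|\eta'|^{\al-d}\big(\jo\omega^{d-3}+\jo\omega^{\al+\beta-4+\epsilon}\big).
\]
By \eqref{range2}, this is at most
$C(\jo\omega^{-\beta-\epsilon}+|\eta'|^{\al-d}\jo\omega^{-1})$. Now \eqref{conv}
gives \eqref{schur2}.

The Laplace transform of $t\mapsto g_{n,t}$ at $1+i\omega_n$ is
$(1+i\omega_0)^{-1}\prod_{j=1}^nR_{1+i\omega_j}(\eta_j)$, where
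$\omega_j-\omega_{j-1}=\tau_j$. Plancherel's identity and $n$ applications of
\eqref{schur2} give $\int_0^\infty e^{-2t}\|g_{n,t}\|^2dt\le C^n$, the norm being
taken with respect to the product spectral measure. Since $\|g_{n,t}\|^2$ is
homogeneous of degree $(4-\al-\beta)n$ in $t$, we obtain
\[
n!\,\|g_{n,t}\|^2\le\big(Ct^{4-\al-\beta}\big)^n\big/(n!)^{3-\al-\beta}.
\]
Hypercontractivity completes the proof.
\end{proof}

\end{document}
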